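\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Inf}{Inf}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Value sets of arbitrary polynomials]
{The Cauchy-Davenport and Erd\H os-Heilbronn bounds for arbitrary polynomials}
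\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be any polynomial of degree $d$ over a field $F$ which involves all of its $n$ variables, and let $A_1,\ldots,A_n$ be finite subsets of $F$ with at least $d$ elements each. We prove that $f$ takes at least
$$\frac{\min\{p(F),\,|A_1|+\cdots+|A_n|\}}d-n+1$$
values on $A_1\times\cdots\times A_n$, provided that the additive order $p(F)$ of $1$ is infinite or large in terms of $n$ and $d$. We also prove the corresponding extension of the Erd\H os-Heilbronn bound: in characteristic zero, $f$ takes at least $n(|A|-n-d+1)/d+1$ values at $n$-tuples of distinct elements of any finite set $A$ with $|A|\gs n$. In characteristic zero both inequalities are best possible. Such bounds were known for special polynomials, mainly those with a diagonal leading form. Our main tool is the identity $\supp(f^N)+kP=(N+k)P$, where $P$ is the Newton polytope of $f$ and $k=\dim P$, which we obtain from a logarithmic de Rham complex. In every characteristic we prove a bound of Cauchy-Davenport type which loses only a factor depending on $d$.
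\end{abstract}

\maketitle

\section{Introduction}

Given finite nonempty subsets $A_1,\ldots,A_n$ of a field $F$ and a polynomial $f\in F[x_1,\ldots,x_n]$, we are interested in the size of the value set
$$f(A_1,\ldots,A_n)=\{f(x_1,\ldots,x_n):\ x_1\in A_1,\ldots,x_n\in A_n\}.$$
Write $p(F)$ for the characteristic of $F$ if this is a prime, and put $p(F)=+\infty$ otherwise. For $f=x_1+\cdots+x_n$ the Cauchy-Davenport theorem gives the lower bound
$$\min\{p(F),\ |A_1|+\cdots+|A_n|-n+1\}.$$
If $x_1,\ldots,x_n$ must be distinct elements of one set $A$, the number of sums is at least $\min\{p(F),\,n(|A|-n)+1\}$. This theorem of J. A. Dias da Silva and Y. O. Hamidoune \cite{DH} settled the Erd\H os-Heilbronn conjecture in 1994.

Soon afterwards N. Alon, M. B. Nathanson and I. Z. Ruzsa \cite{ANR} found a proof by the polynomial method. We shall use that method in the following form.

\medskip
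\noindent{\bf Combinatorial Nullstellensatz} (cf. Alon \cite{A99}). {\it Give the variables $x_1,\ldots,x_n$ positive real weights. If $R\in F[x_1,\ldots,x_n]$ vanishes on $A_1\times\cdots\times A_n$, then each monomial of largest weight in $R$ is divisible by $x_i^{|A_i|}$ for some $i$.}
\medskip

\noindent(The usual proof applies. Reducing a monomial modulo $\prod_{a\in A_i}(x_i-a)$ creates only monomials of smaller weight, and a fully reduced polynomial vanishing on the grid is zero.)

In 2008 Z. W. Sun \cite{S08} passed from sums to the polynomials
\begin{equation}\label{diag}
f=a_1x_1^d+\cdots+a_nx_n^d+g\qquad(a_1\cdots a_n\ne0,\ \deg g<d).
\end{equation}
Extending work of B. Felszeghy \cite{F}, he proved for them that
\begin{equation}\label{sun}
|f(A_1,\ldots,A_n)|\gs\min\bigg\{p(F),\ \sum_{i=1}^n\left\lceil\frac{|A_i|}d\right\rceil-n+1\bigg\},
\end{equation}
and he conjectured a lower bound of about $n(|A|-n)/d+1$ for distinct variables. H. Pan and Sun \cite{PS} treated the case $a_1=\cdots=a_n$. Sun and L.-L. Zhao \cite{SZ} proved the conjecture for $d=1$ and $p(F)\gs n(3n-5)/2$, and for all polynomials \eqref{diag} with a loss in the term $p(F)$. Elementary symmetric polynomials were studied by Dias da Silva and H. Godinho \cite{DG}.

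All these results concern leading forms whose powers can be computed. For a general $f$ the coefficients of $f^N$ are subject to cancellation, and varying one variable at a time gives only about $\max_i|A_i|/d$ values. There are also expansion theorems (see \cite{ER,RS,BT}), which give superlinear growth when $f$ has no additive or multiplicative structure. They concern large sets and a fixed number of variables, and do not say that the contributions of the $n$ sets add up.

In this paper we show that they do add up, whatever the shape of $f$.

We put $\N=\{0,1,2,\ldots\}$ and $[1,n]=\{1,\ldots,n\}$, and say that $f$ {\it involves} $x_i$ if $\deg_{x_i}f>0$. For a Laurent polynomial $g$, the set of exponent vectors of its monomials is denoted by $\supp g$, and the convex hull of this set by $\Newt g$. The number $p_0(n,d)$, which depends only on $n$ and $d$, is defined in Lemma \ref{resol}. The condition $p(F)\gs p_0(n,d)$ is automatic in characteristic zero.

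\begin{theorem}\label{CD}
Let $f\in F[x_1,\ldots,x_n]$ have degree $d$ and involve all the variables, where $p(F)\gs p_0(n,d)$. If $A_1,\ldots,A_n$ are finite subsets of $F$ with $|A_i|\gs d$, then
\begin{equation}\label{cd}
|f(A_1,\ldots,A_n)|\gs\frac{\min\{p(F),\,|A_1|+\cdots+|A_n|\}}d-n+1.
\end{equation}
\end{theorem}

This is the case $t=0$ of our theorem on restricted value sets.

\begin{theorem}\label{EH}
Let $f$ and $F$ be as in Theorem \ref{CD}, and let $t\in\N$. Let $S_{ij}\subseteq F$ with $|S_{ij}|\ls t$ for $1\ls i<j\ls n$, and let $A_1,\ldots,A_n$ be finite subsets of $F$ with $|A_i|\gs d+t(n-1)$. Then the set
\begin{equation}\label{C}
C=\{f(x_1,\ldots,x_n):\ x_i\in A_i,\ \text{and}\ x_i-x_j\notin S_{ij}\ \text{if}\ i<j\}
\end{equation}
satisfies
\begin{equation}\label{eh}
|C|\gs\frac{\min\{p(F),\,|A_1|+\cdots+|A_n|\}-tn(n-1)}d-n+1.
\end{equation}
\end{theorem}

Theorem \ref{EH} contains an Erd\H os-Heilbronn bound for every polynomial.

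\begin{corollary}\label{cor1}
Let $f$ and $F$ be as in Theorem \ref{CD}, and let $A\subseteq F$ be finite with $|A|\gs n$ and $n|A|\ls p(F)$. Then
\begin{equation}\label{dist}
|\{f(x_1,\ldots,x_n):\ x_1,\ldots,x_n\in A\ \text{distinct}\}|\gs\frac{n(|A|-n-d+1)}d+1.
\end{equation}
\end{corollary}

For $d=1$ the right-hand side is the familiar $n(|A|-n)+1$. The next example shows how sharp the bounds are for general $d$.

\begin{example}
(i) Following \cite{S08}, take $F=\C$, $f=x_1^d+\cdots+x_n^d$ and $A_i=\{z:\ z^d\in[1,q_i]\}$. Then $|A_i|=dq_i$ and $f$ takes $q_1+\cdots+q_n-n+1$ values, so equality holds in \eqref{cd}. Hence the coefficient $n/d$ of $|A|$ in \eqref{dist} cannot be increased either.

(ii) Let $n\gs2$, let $A$ be the set of $(n+d-1)$th roots of unity in $\C$, and let $f$ be the sum of all monomials of degree $d$. Since $f$ is the divided difference of $x^{n+d-1}-1$ at $x_1,\ldots,x_n$, it vanishes at all tuples of distinct elements of $A$. Both sides of \eqref{dist} equal $1$, so the constant term in \eqref{dist} is also optimal.

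(iii) If $p$ is a prime and $d\mid p-1$, then $(x_1+\cdots+x_n)^d$ takes only $(p-1)/d+1$ values over $\Z/p\Z$. Thus $p(F)$ has to be divided by $d$ in \eqref{cd}, in contrast to \eqref{sun}.

(iv) If $|A_1|=d-1\gs1$, then $x_2\prod_{a\in A_1}(x_1-a)$ vanishes on $A_1\times A_2$ for every $A_2$. So the hypothesis $|A_i|\gs d$ is needed.
\end{example}

Theorems \ref{CD} and \ref{EH} rest on the following result, which says that cancellation never makes a large hole in the support of a power.

\begin{theorem}\label{power}
Let $f\in F[x_1,\ldots,x_n]$ be nonzero of degree at most $d$, where $d\gs1$ and $p(F)\gs p_0(n,d)$. Let $\sim$ be an equivalence relation on $[1,n]$, and put
$$\Delta=\prod_{i<j,\ i\sim j}(x_j-x_i),\qquad P=\Newt f,\qquad Q=\Newt\Delta.$$
If $N,t,k\in\N$ satisfy $k\gs\dim(P+Q)$ and
\begin{equation}\label{pcond}
d(N+k)+(t+1)\deg\Delta<p(F),
\end{equation}
then
\begin{equation}\label{cover}
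\supp(\Delta^tf^N)+Q+kP=(t+1)Q+(N+k)P.
\end{equation}
In particular, in characteristic zero we have
\begin{equation}\label{SF}
\supp(f^N)+kP=(N+k)P\qquad\text{for all}\ N\in\N\ \text{and}\ k=\dim P.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor2}
If $f$ is a polynomial over a field of characteristic zero and $k=\dim\Newt f\gs1$, then $f^N$ has at least $(1+N/k)^k$ terms.
\end{corollary}

\begin{remark}
When $f$ has positive real coefficients there is no cancellation, and \eqref{SF} is the Shapley-Folkman lemma. The polynomial $1+x_1+\cdots+x_k$ shows that $k$ cannot be replaced by a smaller real number. For $k=1$, Corollary \ref{cor2} follows from a lemma of G. Haj\'os \cite{Haj}. J. J. Duistermaat and W. van der Kallen \cite{DK} proved that if the Newton polytope of a complex Laurent polynomial contains $0$, then some positive power has a nonzero constant term. Theorem \ref{power} locates monomials less precisely, but it does so for each given exponent, which is what the polynomial method requires.
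\end{remark}

The number $p_0(n,d)$ comes from resolution of singularities. We have no explicit value for it, and we have not been able to remove it.

\begin{conjecture}
Theorems \ref{CD} and \ref{EH} hold over every field.
\end{conjecture}

Our last theorem supports this. It has no hypothesis on $p(F)$, it allows sets with fewer than $d$ elements, and its proof is elementary.

\begin{theorem}\label{allp}
Let $A_1,\ldots,A_n$ be finite nonempty subsets of any field $F$, and let $f\in F[x_1,\ldots,x_n]$ have degree $d\gs1$ and leading form $f_d$.

{\rm (i)} If $0<\deg_{x_i}f<|A_i|$ for all $i$, then
$$|f(A_1,\ldots,A_n)|\gs\min\bigg\{\frac{p(F)-1}{d!},\ \frac{|A_1|+\cdots+|A_n|-n}{2^{d+1}(d+2)!}\bigg\}+1.$$

{\rm (ii)} If the $n$ forms $x_i\,\partial f_d/\partial x_i$ have no common zero other than the origin over the algebraic closure of $F$, then
$$|f(A_1,\ldots,A_n)|\gs\min\bigg\{p(F),\ \frac{|A_1|+\cdots+|A_n|}d-n+1\bigg\}.$$
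\end{theorem}

\begin{remark}
By (i), a polynomial function of degree $d$ on $\{0,1\}^n$ which depends on all its variables takes at least $c_d\min\{p(F),n\}$ values, with $c_d>0$. For two-valued real functions, the boundedness of $n$ is a theorem of N. Nisan and M. Szegedy \cite{NS}. Their address function is two-valued, has degree $d$ and depends on at least $2^{d-1}$ variables, so an exponential loss in (i) is unavoidable.
\end{remark}

We prove Theorem \ref{power} in Section 2. In Section 3 we combine it with a weighted induction to get Theorems \ref{CD}--\ref{EH} and the corollaries. Section 4, which is independent of Sections 2 and 3, contains the proof of Theorem \ref{allp}.

\section{Proof of Theorem \ref{power}}

We shall show that a hole in $\supp(\Delta^tf^N)$ would force a certain class in the cohomology of a toric variety to vanish, and then use differential forms to see that this class is nonzero. We filter forms by pole order, as P. Deligne and A. Dimca \cite{DD} did for singular hypersurfaces. The use of logarithmic de Rham complexes to prove injectivity statements follows H. Esnault and E. Viehweg \cite{EV} and N. Hara \cite{Ha}. B. Bhatt and A. K. Singh \cite{BS} studied the related question of when $f^N\in(x_1^p,\ldots,x_n^p)$, for $f$ defining a smooth hypersurface.

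We may assume that $F$ is algebraically closed, and we write $p=p(F)$. The inclusion $\subseteq$ in \eqref{cover} is clear. Adding $P$ to both sides increases $k$ by one, so we may assume that $k=\dim(P+Q)$. If $k=0$, then $f$ is a monomial and $\Delta=1$. So let $k\gs1$.

Divide $f$ by one of its monomials, and replace each factor $x_j-x_i$ of $\Delta$ by $x_j/x_i-1$. This translates both sides of \eqref{cover} by the same vector. Now $f$ and $\Delta$ are functions on the $k$-dimensional torus $T=\operatorname{Spec}F[\Lambda]$, where $\Lambda$ is the intersection of $\Z^n$ with the linear span of $P+Q$.

For toric varieties we refer to \cite{CLS}. Choose a smooth projective toric variety $X\supseteq T$ whose fan refines the normal fan of $P+Q$. Let $H=\sum_\rho H_\rho$ be its boundary, and let $u_\rho$ be the primitive generator of the ray $\rho$. The order of a nonzero $g\in F[\Lambda]$ along $H_\rho$ is
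$$\ord_\rho g=\min\{\langle a,u_\rho\rangle:\ a\in\supp g\}.$$
If $y$ runs over a basis of characters of $T$, the forms $dy/y$ are a basis of $\Omega_X^1(\log H)$. Their wedge product $\omega_0$ is invariant and has divisor $-H$.

Let $Z$ and $B_{ij}$ (for $i<j$, $i\sim j$) be the closures in $X$ of the divisors of $f$ and $x_j/x_i-1$ on $T$, with multiplicities, and put $B=\sum B_{ij}$. On each affine toric chart, $Z$ has an equation $f/x^a$, where $a$ is a vertex of $P$ such that all $x^b/x^a$ with $b\in\supp f$ are regular there. So the linear system of $Z$ has no base points. Likewise $x_j/x_i$ defines a morphism $X\to\mathbb P^1$ whose fibre over $1$ is $B_{ij}$. Thus $Z$ and the $B_{ij}$ are nef, and the $B_{ij}$ are distinct prime divisors.

We compute cohomology with the cover of $X$ by the maximal affine toric charts. The \v Cech complex of an invariant divisor is graded by $\Lambda$. We need two standard facts.

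First, for any ample invariant $\Q$-divisor $A$,
\begin{equation}\label{vanish}
H^i(X,\cO(-\lceil A\rceil))=0\qquad\text{for}\ i<k.
\end{equation}
Indeed, for $l$ large and divisible, the map $x^a\mapsto x^{la}$ makes the \v Cech complex of $\cO(-\lceil A\rceil)$ a direct summand of that of $\cO(-lA)$. Serre duality and Serre vanishing apply to the latter, in any characteristic.

Second, $H^k(X,\cO(-H))\cong H^k(X,\Omega_X^k)$ is one-dimensional and lies in degree $0\in\Lambda$. So it is generated by a \v Cech cocycle $c$ whose entries are constants, which we take in the prime field. A nonzero constant does not vanish on $H$. Hence {\it all nonzero entries of $c$ belong to intersections of charts which equal $T$}. It follows that $c$ defines a class of degree $k$ in the hypercohomology of every complex of sheaves of rational differential forms which contains the constants over $T$. The same holds on varieties birational over $X$, with the inverse image of the cover. Inclusions and pull-backs preserve these classes.

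Our first lemma concerns logarithmic vector fields in the sense of K. Saito \cite{Sa}. It is a toric form of the freeness of the braid arrangement.

\begin{lemma}\label{free}
Let $\cT\subseteq T_X(-\log H)$ be the sheaf of vector fields preserving the ideal of every $B_{ij}$. Then $\cT$ has a filtration with successive quotients $\cO(-B_1),\ldots,\cO(-B_k)$, where $B_l\gs0$ and $B_1+\cdots+B_k=B$. Moreover $\bigwedge^q\cT^\vee\subseteq\Omega_X^q(\log H)(B)$ for all $q$.
\end{lemma}

\begin{proof}
Let $r(j)$ be the least element of the class of $j$, and put $y_j=x_j/x_{r(j)}$. The $y_j$ with $j\ne r(j)$ can be extended to a basis of characters of $T$. A section $\xi$ of $T_X(-\log H)$ is given by $k$ arbitrary regular functions $\xi(y)/y$, with $y$ in this basis. Write $\xi_j=\xi(y_j)/y_j$, so that $\xi_j=0$ if $j=r(j)$. Then $\xi$ lies in $\cT$ if and only if
\begin{equation}\label{tangent}
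\xi_j-\xi_i\in\cO(-B_{ij})\qquad\text{whenever}\ i<j\ \text{and}\ i\sim j.
\end{equation}
The remaining coordinates of $\xi$ are unrestricted and give trivial direct summands. We filter the complementary summand by the first index $j$ with $\xi_j\ne0$.

Fix $j\ne r(j)$. If $\xi_i=0$ for all $i<j$, then $\xi_j$ lies in $\cO(-\sum_{i<j,\,i\sim j}B_{ij})$ by \eqref{tangent}. We must show that a generator of this ideal occurs near any given point of $X$. Let $J$ be the set of those $l\sim j$ for which $y_l/y_j$ takes the value $1$ at the point. Define
$$\xi_l=\prod_{i\in J,\ i<j}\Big(\frac{y_l}{y_i}-1\Big)\quad\text{for}\ l\in J,\qquad \xi_l=0\quad\text{for}\ l\notin J.$$
Then $\xi_l=0$ if $l<j$ or $l=r(l)$, and $\xi_j$ is a generator as required. If $l,l'\in J$, then $y_l/y_{l'}-1$ divides $\xi_l-\xi_{l'}$. If $l\sim l'$ and exactly one of them lies in $J$, then the corresponding divisor misses the point. So \eqref{tangent} holds.

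The local bases of $\cT$ just found are given by triangular matrices whose determinant is an equation of $B$. Each minor of the inverse of a matrix is, up to sign, a complementary minor of the matrix divided by its determinant. This proves the last assertion.
\end{proof}

\begin{lemma}\label{resol}
There is a number $p_0(n,d)>\max\{n,d\}$, nondecreasing in $n$, with the following property. If $p\gs p_0(n,d)$, then $X$ can be chosen so that there is a birational morphism $\pi:Y\to X$ from a smooth projective variety for which
$$D=\pi^{-1}(H\cup B\cup Z)_{\rm red}$$
is a divisor with simple normal crossings and, if $p<+\infty$, the pair $(Y,D)$ lifts to the ring $W_2(F)$ of Witt vectors of length two.
\end{lemma}

\begin{proof}
For given $n$ and $d$ there are finitely many possibilities for $\supp f$ and $\sim$. Fix one of them, and a fan for it. The coefficients of $f$ are then parametrized by a split torus $S$ over $\Z$. We prove by Noetherian induction on closed subsets $S'\subseteq S$ that the conclusion holds at all geometric points of $S'$, except in finitely many positive characteristics.

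We may assume that $S'$ is integral and dominates $\operatorname{Spec}\Z$. Hironaka's theorem \cite{Hi} gives a morphism $\pi$ as required over the function field of $S'$, which is an isomorphism over the open subset $\{f\Delta\ne0\}$ of $T$. On some dense open $S''\subseteq S'$ which is smooth over $\Z$, this spreads out to a smooth projective family with a relative simple normal crossing divisor and the same properties. If $p<+\infty$, every $F$-point of $S''$ lifts to $W_2(F)$ by smoothness, and hence so does its fibre. The induction hypothesis applies to $S'\setminus S''$.
\end{proof}

Fix such a morphism $\pi$. Let $D_j$ be the components of $D$, let $v_j$ denote the order along $D_j$, and put $\alpha_j=1+v_j(\pi^*\omega_0)$.

\begin{lemma}\label{discr}
For each $j$ we have $\alpha_j\gs0$, $v_j(\pi^*Z)\ls d\alpha_j$ and $v_j(\pi^*B)\ls\alpha_j\deg\Delta$.
\end{lemma}

\begin{proof}
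The basic forms $dy/y$ pull back to sections of $\Omega_Y^1(\log D)$. Their wedge product has order $\alpha_j$ along $D_j$ as a section of $\Omega_Y^k(\log D)$. So $\alpha_j\gs0$, and by Cramer's rule every invariant vector field $\theta$ on $T$ has a pole of order at most $\alpha_j$ along $D_j$ as a section of $T_Y(-\log D)$. Logarithmic vector fields do not decrease $v_j$. Therefore
\begin{equation}\label{drop}
v_j(\theta g)\gs v_j(g)-\alpha_j\qquad\text{for every rational function}\ g.
\end{equation}

For $a\in\N^n$ write $|a|=a_1+\cdots+a_n$. If $a,b\in\N^n$ and $|a|,|b|\ls d$, then
$$\binom{d-|b|}{d-|a|}\prod_{i=1}^n\binom{b_i}{a_i}$$
equals $1$ for $b=a$ and $0$ otherwise. As a function of $b$ it is a polynomial of degree $d$, and it is defined over $F$ since $p>d$. A translation of the exponents does not change this degree. So each monomial $x^a$ with $a\in\supp f$ is obtained by applying to $f$ a polynomial of degree at most $d$ in the invariant vector fields $x_i\,\partial/\partial x_i$. By \eqref{drop}, $v_j(f/x^a)\ls d\alpha_j$ for all $a\in\supp f$. One of these functions $f/x^a$ is an equation of $Z$ near the generic point of $\pi(D_j)$. This proves the bound for $Z$. The same argument with $d=1$ applies to each component of $B$.
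\end{proof}

Put $G=(t+1)B+(N+k)Z$. For an invariant integral divisor $M\gs H$, define
\begin{equation}\label{L}
\cL^q=\Big(\bigwedge\nolimits^q\cT^\vee\Big)\big(tB+(N+q)Z-M\big)\qquad(0\ls q\ls k),
\end{equation}
viewed as a sheaf of rational $q$-forms. The sheaf $\cT$ is closed under brackets, and its sections map $\cO(tB+sZ-M)$ into $\cO(tB+(s+1)Z-M)$ for all $s\in\N$. The formula for the exterior derivative in terms of vector fields therefore shows that $\cL^\bullet$ is a complex.

\begin{lemma}\label{nonzero}
The class of $c$ in $\HH^k(X,\cL^\bullet)$ is nonzero.
\end{lemma}

\begin{proof}
For a divisor $E'$ supported on $D$, let $\mathcal K(E')$ be the complex $\Omega_Y^\bullet(\log D)(E')$. Put
$$E=\pi^*(G-H)=\sum_je_jD_j.$$
Lemma \ref{free} gives $\cL^q\subseteq\Omega_X^q(\log H)(G-H)$, so pull-back maps $\cL^\bullet$ to $\pi_*\mathcal K(E)$. It suffices to show that $c$ is nonzero in $\HH^k(Y,\mathcal K(E))$.

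Let $E_0=\sum_j\lfloor e_j/p\rfloor D_j$. For $p=+\infty$ we interpret $\lfloor e_j/p\rfloor$ as $-1$ if $e_j<0$ and as $0$ otherwise. The components with $e_j<0$ lie over $H$, so $c$ makes sense in all the groups used below. We claim that
\begin{equation}\label{E0}
\lfloor e_j/p\rfloor\ls\alpha_j-1\qquad\text{for all}\ j.
\end{equation}
If $\alpha_j>0$, then $e_j\ls v_j(\pi^*G)<p\alpha_j$ by Lemma \ref{discr} and \eqref{pcond}. If $\alpha_j=0$, then by the same lemma $D_j$ lies over neither $Z$ nor $B$. Hence it lies over $H$, and $e_j<0$. This proves \eqref{E0}.

By \eqref{E0}, multiplication by $\pi^*\omega_0$ maps $\cO_Y(E_0)$ into $\Omega_Y^k$. It sends $c$ to the pull-back of the generator $c\,\omega_0$ of $H^k(X,\Omega_X^k)$. This pull-back is nonzero, because the composite $\Omega_X^k\to R\pi_*\Omega_Y^k\to\Omega_X^k$ with the trace map is the identity on a dense open set, and hence everywhere. Thus
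\begin{equation}\label{coh}
c\ne0\quad\text{in}\ H^k(Y,\cO_Y(E_0)).
\end{equation}

Next, if the coefficient $e$ of $D_j$ in $E'$ is nonzero in $F$, then the inclusion
\begin{equation}\label{qis}
\mathcal K(E'-D_j)\subseteq\mathcal K(E')
\end{equation}
is a quasi-isomorphism (cf. \cite[\S2]{EV}). To see this, take local coordinates adapted to $D$, with $D_j=\{y=0\}$. The Lie derivative along $y\,\partial/\partial y$ acts on the quotient complex as multiplication by $-e$, and it is homotopic to zero by Cartan's formula.

\medskip
{\it Case} 1. $p=+\infty$.

Let $E_1=\sum_j\max\{e_j,-1\}D_j$. We have maps of complexes
$$\mathcal K(E)\longrightarrow\mathcal K(E_1)\longleftarrow\mathcal K(E_0)\longrightarrow\cO_Y(E_0),$$
the last being the projection to degree zero. The middle one is a quasi-isomorphism by repeated use of \eqref{qis}. All three preserve $c$, so \eqref{coh} gives the result.

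\medskip
{\it Case} 2. $p<+\infty$.

Let $\mathrm{Fr}$ be the absolute Frobenius morphism of $Y$. The pair $(Y,D)$ lifts to $W_2(F)$ and $\dim Y<p$. Under these hypotheses, the theorem of Deligne and L. Illusie \cite[\S4.2]{DI} states that $\mathrm{Fr}_*\Omega_Y^\bullet(\log D)$ is isomorphic, in the derived category of $\cO_Y$-modules, to the direct sum of its shifted cohomology sheaves $\Omega_Y^q(\log D)[-q]$. In particular the map
$$\cO_Y\longrightarrow\mathrm{Fr}_*\Omega_Y^\bullet(\log D),\qquad g\longmapsto g^p,$$
has a left inverse there. Tensoring with $\cO_Y(E_0)$, we find that
$$H^k(Y,\cO_Y(E_0))\longrightarrow\HH^k(Y,\mathcal K(pE_0))$$
is injective. It preserves $c$, whose entries lie in the prime field. Finally, $\mathcal K(pE_0)\subseteq\mathcal K(E)$ is a quasi-isomorphism by \eqref{qis}, since no integer $e$ with $p\lfloor e_j/p\rfloor<e\ls e_j$ is divisible by $p$. Again \eqref{coh} gives the result.
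\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Put $g=\Delta^tf^N$ and $h=\Delta f^k$. We must show that $\Newt(gh)\subseteq\supp g+\Newt h$. The set on the right is closed, so it suffices to consider a rational point $z\in\Newt(gh)$. The $\Q$-divisor
$$M_0=\sum_\rho\big(\langle z,u_\rho\rangle-\ord_\rho(gh)\big)H_\rho$$
is effective and $\Q$-linearly equivalent to $G$. Choose an ample divisor $L=\sum_\rho l_\rho H_\rho$ with all $l_\rho>0$, and a rational $\ve>0$. We use the complex \eqref{L} with $M=\lceil M_0+\ve L\rceil\gs H$.

By Lemma \ref{free}, $\cL^q$ has a filtration whose quotients have the form $\cO(B'+tB+(N+q)Z-M)$ with $0\ls B'\ls B$. Let $J$ be an invariant integral divisor linearly equivalent to $B'+tB+(N+q)Z$. Then such a quotient is isomorphic to $\cO(-\lceil A\rceil)$, where
$$A=M_0+\ve L-J\ \sim_{\Q}\ \ve L+(B-B')+(k-q)Z$$
is ample. By \eqref{vanish}, $H^{k-q}(X,\cL^q)=0$ for all $q\gs1$. Hence the projection $\HH^k(X,\cL^\bullet)\to H^k(X,\cL^0)$ is injective, and by Lemma \ref{nonzero} the class of $c$ in $H^k(X,\cL^0)$ is nonzero.

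Multiplication by $g$ is an isomorphism from $\cL^0=\cO(tB+NZ-M)$ onto $\cO(-\sum_\rho b_\rho H_\rho)$, where
$$b_\rho=\big\lceil\langle z,u_\rho\rangle-\ord_\rho h+\ve l_\rho\big\rceil.$$
Each $x^ac$ is a cocycle of the latter sheaf, since its nonzero entries live on $T$. As $gc$ has a nonzero class, so does $x^ac$ for some $a\in\supp g$. By Serre duality there is a global section $x^b$ of $\cO(\sum_\rho(b_\rho-1)H_\rho)$ such that $x^{a+b}c$ is nonzero in $H^k(X,\cO(-H))$. This space lies in degree zero, so $b=-a$. Thus $\langle a,u_\rho\rangle\ls b_\rho-1$, and therefore
$$\langle z-a,u_\rho\rangle>\ord_\rho h-\ve l_\rho\qquad\text{for all}\ \rho.$$
Since $\supp g$ is finite, one $a$ serves for arbitrarily small $\ve$. For this $a$ we get $\langle z-a,u_\rho\rangle\gs\ord_\rho h$ for all $\rho$. The fan of $X$ refines the normal fan of $\Newt h$, so these inequalities say that $z-a\in\Newt h$.
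\end{proof}

\section{Proofs of Theorems \ref{CD}--\ref{EH} and Corollaries \ref{cor1}--\ref{cor2}}

The leading form of $f$ may involve only a few variables, and then it carries too little information. So we allow the variables to have different weights, and prove the following extension of Theorem \ref{EH}.

\begin{theorem}\label{weighted}
Let $f\in F[x_1,\ldots,x_n]$ have degree at most $d$ and involve all the variables, where $p(F)\gs p_0(n,d)$. Let $\mu_1,\ldots,\mu_n$ be positive integers, and let $w=(w_1,\ldots,w_n)$ be a real vector with
\begin{equation}\label{w}
w_i\gs1/\mu_i\ \ \text{for all}\ i,\qquad w\cdot a\ls1\ \ \text{for all}\ a\in\supp f.
\end{equation}
If $|S_{ij}|\ls t$ and $|A_i|\gs\mu_i+t(n-1)$, then the set $C$ in \eqref{C} satisfies
$$|C|\gs\min\bigg\{\frac{p(F)-tn(n-1)}d,\ \sum_{i=1}^nw_i\mu_i\bigg\}-n+1.$$
\end{theorem}

\begin{proof}
We argue by induction on $n$, starting from the case $n=0$ of a constant polynomial. We may assume that
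\begin{equation}\label{small}
d(|C|+n-1)+tn(n-1)<p(F),
\end{equation}
and must prove that $|C|\gs1+\sum_i(w_i\mu_i-1)$. Note that \eqref{small} remains true when $n$ and $|C|$ are decreased.

As $f$ involves all the variables, \eqref{w} defines a compact set. So we may assume that $w$ maximizes $W=w\cdot\mu$ subject to \eqref{w}, where $\mu=(\mu_1,\ldots,\mu_n)$.

\medskip
{\it Case} 1. $w_j=1/\mu_j$ for some $j$.

Choose $Y\subseteq A_j$ with $|Y|=\mu_j$. For $y\in Y$, let $f_y$ be obtained from $f$ by setting $x_j=y$, and let $I_y$ be the set of those $i$ for which $f_y$ involves $x_i$. For $i\ne j$ put
$$\beta_i=\frac{|\{y\in Y:\ i\in I_y\}|}{\mu_j}.$$
Write $f=\sum_bg_b(x_j)x^b$, where $b_j=0$ and $g_b\ne0$ in each term. If $b_i>0$, then $g_b$ has at least $(1-\beta_i)\mu_j$ roots, so
$$w\cdot b\ls1-w_j\deg g_b\ls\beta_i.$$
In particular $\beta_i>0$. The weights $w_i'=w_i/\beta_i\gs1/\mu_i$ therefore satisfy $\sum_{i\ne j}w_i'b_i\ls1$ for every $b$ which occurs.

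Fix $y\in Y$ and put $x_j=y$. Each variable that has been fixed forbids at most $t$ values of any other variable. So we can fix, one after another, admissible values for all the remaining $x_i$ with $i\notin I_y$. After that, at least $\mu_i+t(|I_y|-1)$ elements of $A_i$ are still allowed for each $i\in I_y$. The induction hypothesis for $f_y$ with the weights $w_i'$, together with \eqref{small}, gives
$$|C|\gs1+\sum_{i\in I_y}\Big(\frac{w_i\mu_i}{\beta_i}-1\Big).$$
Averaging over $y\in Y$ and using $w_j\mu_j=1$, we obtain
$$|C|\gs1+\sum_{i\ne j}(w_i\mu_i-\beta_i)\gs1+\sum_{i=1}^n(w_i\mu_i-1).$$

\medskip
{\it Case} 2. $w_i>1/\mu_i$ for all $i$.

By linear programming duality, $\mu=\sum_a\lambda_aa$ with $\lambda_a\gs0$, where $a$ runs over the elements of $\supp f$ with $w\cdot a=1$. Taking the scalar product with $w$ gives $\sum_a\lambda_a=W$. Hence the part $f_w$ of $f$ of weight $1$ is nonzero, and
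$$\mu/W\in P:=\Newt f_w.$$
Put $N=|C|$, and suppose for a contradiction that $N+n-1<W$.

The polynomial
$$R=\prod_{i<j}\bigg((x_i-x_j)^{t-|S_{ij}|}\prod_{s\in S_{ij}}(x_i-x_j-s)\bigg)\times\prod_{c\in C}(f-c)$$
vanishes on $A_1\times\cdots\times A_n$. If $t\gs1$, let $i\sim j$ mean that $w_i=w_j$. If $t=0$, let it mean that $i=j$. Define $\Delta$ and $Q$ as in Theorem \ref{power}. The part of $R$ of largest weight is
\begin{equation}\label{top}
\pm\,x_1^{tb_1}\cdots x_n^{tb_n}\,\Delta^tf_w^N,\qquad\text{where}\ b_i=|\{j:\ w_j<w_i\}|.
\end{equation}

The polytope $P+Q$ lies in a hyperplane orthogonal to $w$, and $(t+1)\deg\Delta\ls tn(n-1)$. By \eqref{small}, Theorem \ref{power} applies to $f_w$ with $k=n-1$. Let $s_i$ be the number of $j\ne i$ with $j\sim i$. Since $Q$ is the sum of the Newton segments of the factors of $\Delta$, it contains the sum $(s_1/2,\ldots,s_n/2)$ of their midpoints. So the point $z$ with coordinates
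$$z_i=\frac{t+1}2\,s_i+\frac{N+n-1}W\,\mu_i<ts_i+\mu_i$$
belongs to $(t+1)Q+(N+n-1)P$. (For $t=0$, recall that $s_i=0$.) Both $P$ and $Q$ lie in the nonnegative orthant, so \eqref{cover} yields $a\in\supp(\Delta^tf_w^N)$ with $a_i\ls z_i$ for all $i$. Thus \eqref{top} contains a monomial whose exponents satisfy
$$a_i+tb_i<\mu_i+t(s_i+b_i)\ls\mu_i+t(n-1)\ls|A_i|.$$
This contradicts the Combinatorial Nullstellensatz.
\end{proof}

\begin{proof}[Proof of Theorems \ref{CD} and \ref{EH}]
For Theorem \ref{EH}, apply Theorem \ref{weighted} with $w_i=1/d$ and $\mu_i=|A_i|-t(n-1)\gs d$. Theorem \ref{CD} is the case $t=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $|A|<n+d-1$, the right-hand side of \eqref{dist} is less than $1$, while the set on the left is nonempty. Otherwise use Theorem \ref{EH} with $t=1$, $S_{ij}=\{0\}$ and $A_i=A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
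By \eqref{SF}, the polytope $(N+k)P$ is covered by $|\supp f^N|$ translates of $kP$. Compare the $k$-dimensional volumes.
\end{proof}

\section{Proof of Theorem \ref{allp}}

We may again assume that $F$ is algebraically closed. Put $p=p(F)$ and $m_i=|A_i|$.

For part (i) we work in the squarefree algebra
$$\mathcal A=F[z_1,\ldots,z_L]/(z_1^2,\ldots,z_L^2),$$
with basis $z_S=\prod_{u\in S}z_u$ for $S\subseteq[1,L]$. Annihilators of linear forms in this algebra also play a central role in recent work on the additive basis conjecture; see \cite{K}. For a homogeneous $g\in\mathcal A$ of positive degree, let $\nu(g)$ be the largest number of pairwise disjoint sets $S$ such that $z_S$ occurs in $g$.

\begin{lemma}\label{nil}
Let $g\in\mathcal A$ be homogeneous of degree $d\gs1$. If $M\in\N$ satisfies $g^{M+1}=0$ and $d!M+1<p$, then
$$\nu(g)\ls M\sum_{j=0}^{d-1}\frac{d!}{j!}\ls3\,d!\,M.$$
\end{lemma}

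\begin{proof}
We proceed by induction on $d$, and may assume that $g\ne0$. Let $N\ls M$ be maximal with $g^N\ne0$, and let $z_T$ occur in $g^N$. Then $|T|=dN\ls dM$. If $\nu(g)\ls dM$ there is nothing to prove. Otherwise, with $l=\nu(g)-dM\gs1$, there are monomials $z_{S_1},\ldots,z_{S_l}$ of $g$ such that $S_1,\ldots,S_l,T$ are pairwise disjoint. Pick $u_j\in S_j$ and let $U=\{u_1,\ldots,u_l\}$.

Regard $g$ as a polynomial in the $z_u$ with $u\in U$. Let $\bar g$ be its constant term and $g_u$ the coefficient of $z_u$. The coefficient of $z_u$ in $g^{N+1}=0$ is $(N+1)\bar g^Ng_u$, and $N+1<p$. So $h=\bar g^N$ annihilates every $g_u$, and $z_T$ still occurs in $h$. As $F$ is infinite, some linear combination $g'$ of the $g_u$ contains all the monomials $z_{S_j\setminus\{u_j\}}$. It has degree $d-1$, and $hg'=0$. For $d=1$ this is impossible, because $g'$ is then a nonzero constant.

Let $d>1$, and obtain $g''$ from $g'$ by setting $z_u=0$ for all $u\in T$. Then $\nu(g'')\gs l$. Write $h=\sum_{I\subseteq T}z_Ih_I$, where the $h_I$ do not involve the variables indexed by $T$. The coefficient of $z_I$ in $hg'=0$ shows that $g''h_I$ lies in the ideal generated by the $h_J$ with $J\subsetneq I$. By induction on $|I|$ we get $(g'')^{|I|+1}h_I=0$. Since $h$ has degree $|T|$, the element $h_T$ is a nonzero constant. Hence $(g'')^{dM+1}=0$. The induction hypothesis, with $dM$ in place of $M$, now gives
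$$\nu(g)=dM+l\ls dM+dM\sum_{j=0}^{d-2}\frac{(d-1)!}{j!}=M\sum_{j=0}^{d-1}\frac{d!}{j!}.$$
This completes the induction.
\end{proof}

Call a polynomial $f$ {\it reduced} if $\deg_{x_i}f<m_i$ for all $i$. Let $\Inf_i(f)$ be the proportion of points of $\prod_{j\ne i}A_j$ at which $f$ is a nonconstant function of $x_i\in A_i$. In the next proof we lower the degree by fixing a set of variables which meets every monomial of top degree. This device is familiar for Boolean functions; see, e.g., \cite{CHS}.

\begin{lemma}\label{infl}
Let $f$ be reduced of degree at most $d$, and suppose that $|f(A_1,\ldots,A_n)|\ls r$, where $d!(r-1)+1<p$. Then
$$\sum_{i=1}^n(m_i-1)\Inf_i(f)\ls3(r-1)\sum_{j=1}^dj^2\,j!.$$
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. By induction we may assume that $\deg f=d\gs1$. Then $r\gs2$, and so $p>d$. The Combinatorial Nullstellensatz, applied to the product of the $f-c$ over all values $c$, gives
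$$f_d^{\,r}\in(x_1^{m_1},\ldots,x_n^{m_n}).$$
Take $n$ disjoint groups of variables $z_u$, the $i$th group having $m_i-1$ members, and replace $x_i$ by the sum of the $i$th group. This sends $x_i^{m_i}$ to $0\in\mathcal A$, so the image $g$ of $f_d$ satisfies $g^r=0$. If $S$ has $a_i$ elements in the $i$th group, the coefficient of $z_S$ in $g$ is $a_1!\cdots a_n!$ times that of $x^a$ in $f_d$. As $p>d$, the monomial $z_S$ occurs in $g$ exactly when $x^a$ occurs in $f_d$.

Choose $\nu(g)$ disjoint monomials of $g$, and call their variables {\it used}. Let $I$ be the set of those $i$ for which the $i$th group has at least one used variable and fewer than $d$ unused ones. The size of such a group is at most $d$ times its number of used variables. By Lemma \ref{nil},
\begin{equation}\label{hit}
\sum_{i\in I}(m_i-1)\ls d^2\nu(g)\ls3d^2\,d!\,(r-1).
\end{equation}
Let $x^a$ occur in $f_d$. By maximality, for some $i$ the $i$th group has fewer than $a_i$ unused variables. Since $a_i\ls\min\{d,m_i-1\}$, this $i$ lies in $I$, and $a_i>0$.

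Therefore, whichever values in $A_i$ we give to the $x_i$ with $i\in I$, we obtain a reduced polynomial of degree less than $d$ with at most $r$ values. For $i\notin I$, the average of $\Inf_i$ over these polynomials is $\Inf_i(f)$. The induction hypothesis bounds the terms with $i\notin I$, and \eqref{hit} bounds the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allp}]
Let $r=|f(A_1,\ldots,A_n)|$.

(i) We may assume that $d!(r-1)+1<p$. A reduced polynomial with lexicographically leading monomial $x^a$ is nonzero on a proportion at least
$$\prod_j\Big(1-\frac{a_j}{m_j}\Big)\gs\prod_j\frac1{a_j+1}\gs2^{-|a|}$$
of the grid, as one sees by induction on the number of variables. Apply this to a nonzero coefficient of a positive power of $x_i$ in $f$. It has degree at most $d-1$, and wherever it is nonzero $f$ is nonconstant on $A_i$. So $\Inf_i(f)\gs2^{1-d}$. Since $\sum_{j=1}^dj\cdot j!<(d+1)!$, Lemma \ref{infl} yields
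$$\sum_{i=1}^n(m_i-1)\ls2^{d-1}\cdot3d\,(d+1)!\,(r-1)\ls2^{d+1}(d+2)!\,(r-1).$$

(ii) We adapt an argument of Bhatt and Singh \cite[\S3]{BS}. Assume that $r<p$, put $\mathfrak a=(x_1^{m_1},\ldots,x_n^{m_n})$, and let $N$ be minimal with $f_d^N\in\mathfrak a$. By the Combinatorial Nullstellensatz, $1\ls N\ls r$. The operators $x_i\,\partial/\partial x_i$ preserve $\mathfrak a$, so
$$f_d^{N-1}\,x_i\frac{\partial f_d}{\partial x_i}\in\mathfrak a\qquad\text{for}\ i=1,\ldots,n.$$
By hypothesis the $x_i\,\partial f_d/\partial x_i$ form a regular sequence of forms of degree $d$. Hence they generate every form of degree greater than $n(d-1)$. On the other hand, $f_d^{N-1}$ contains a monomial $x^a$ with all $a_i<m_i$, and then $f_d^{N-1}\prod_ix_i^{m_i-1-a_i}\notin\mathfrak a$. It follows that
$$\sum_{i=1}^n(m_i-1)-d(N-1)\ls n(d-1),$$
so $r\gs N\gs(m_1+\cdots+m_n)/d-n+1$.
\end{proof}

\end{document}
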